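\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\DeclareMathOperator{\supp}{supp}
\newcommand{\Fscr}{\mathcal{F}}
\newcommand{\Wscr}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{\MakeUppercase{Packing and Hitting Cubes in High Dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many points may be needed to hit a family of axis-parallel boxes in $\R^d$ of which at most $\nu$ are pairwise disjoint? For fixed $\nu$, a classical halving argument shows that $O(d^{\lfloor\log_2\nu\rfloor})$ points suffice. Already for $\nu=2$, the bounds given by Fon-Der-Flaass and Kostochka in 1993 leave a gap between $\Omega(\sqrt d/\log d)$ and $d+1$.

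We show that the halving argument is close to optimal, even for unit cubes. The answer is $d^{1-o(1)}$ for $\nu=2,3$ and $d^{2-o(1)}$ for $\nu=5,6,7$. For every fixed $\nu$ and large $d$, it exceeds $d^{\log_2\nu-2}$.

We also let $\nu$ grow with the dimension. The answer is $d^{(1+o(1))\log_2\nu}$ whenever $\nu\to\infty$ and $\log\nu=d^{o(1)}$, and we determine its logarithm up to an absolute constant factor for all $2\le\nu\le2^d$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{box} in $\R^d$ is a product of $d$ compact intervals, and it is a \emph{unit cube} if all these intervals have length $1$. In particular, boxes and cubes are always axis-parallel. Let $\Fscr$ be a finite family of boxes. A subfamily whose members are pairwise disjoint is a \emph{packing}, and the \emph{packing number} $\nu(\Fscr)$ is the largest size of one. The \emph{hitting number} $\tau(\Fscr)$ is the least size of a point set that meets every member. We write $\Delta(\Fscr)$ for the largest number of members through one point. Thus
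\[
\tau(\Fscr)\ge\nu(\Fscr)\qquad\text{and}\qquad\tau(\Fscr)\ge|\Fscr|/\Delta(\Fscr).
\]
Let $f(\nu,d)$ be the largest hitting number of a family of boxes in $\R^d$ with packing number at most $\nu$, and let $g(\nu,d)\le f(\nu,d)$ be the same maximum for unit cubes. Pairwise intersecting boxes have a common point, so $f(1,d)=1$. Logarithms without a base are natural.

Most work on these functions keeps the dimension fixed. Wegner's conjecture $f(\nu,2)\le2\nu-1$ \cite{Wegner} was recently disproved by Ajwani, Gajjala, Raman, and Ray \cite{AGRR}; see also \cite{Bal}. K\'arolyi \cite{Karolyi} proved $f(\nu,d)=O_d(\nu\log^{d-1}\nu)$, and Tomon \cite{Tomon} showed that $f(\nu,d)=\Omega_d(\nu(\log\nu/\log\log\nu)^{d-2})$. For squares and cubes, a greedy argument makes $\tau$ linear in $\nu$, and the question becomes the size of the coefficient. Caoduro and Seb\H{o} \cite{CS} study this question in the plane, with and without rotations, and point out how far apart the upper and lower bounds remain. Their paper is our starting point. For unit cubes the greedy bound is $2^{d-1}\nu$, so what has to be understood is the role of the dimension.

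The closest earlier work on this is by Fon-Der-Flaass and Kostochka \cite{FK}. For the first non-trivial packing number they proved
\[
\Omega(\sqrt d/\log d)\le f(2,d)\le d+1 ,
\]
and we know of no improvement to either exponent. Their upper bound comes from cutting the family by a hyperplane that halves the packing number. In general, this argument gives the following.

\begin{proposition}[after \cite{FK}]\label{prop:upper}
If $k=\lfloor\log_2\nu\rfloor$, then $f(\nu,d)\le2^k\binom{d+k}{k}$.
\end{proposition}

Our first result shows that the upper exponent is the true one for $\nu=2$, and for four further values of $\nu$.

\begin{theorem}\label{thm:small}
There is a constant $C$ such that, for $\nu\in\{2,3,5,6,7\}$ and all large $d$,
\[
g(\nu,d)\ge d^{\lfloor\log_2\nu\rfloor}\,e^{-C\sqrt{\log d\,\log\log d}}.
\]
In particular, some families of unit cubes in $\R^d$ with no three pairwise disjoint members cannot be hit by fewer than $d^{1-o(1)}$ points.
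\end{theorem}

For an arbitrary $\nu$, the exponent we obtain is the average of the upper exponents up to $\nu$:
\[
\beta(\nu):=\frac1\nu\sum_{j=1}^{\nu}\lfloor\log_2j\rfloor .
\]

\begin{theorem}\label{thm:fixed}
For every $\nu\ge2$ there is $c_\nu>0$ such that, for all large $d$,
\[
g(\nu,d)\ge c_\nu\,\frac{d^{\beta(\nu)}}{(\log d)^{2\beta(\nu)+2}}>d^{\log_2\nu-2}.
\]
\end{theorem}

So the least packing number that allows hitting numbers of order $d^k$ lies between $2^k$ and $2^{k+2}$. The halving bound also stays close to the truth when $\nu$ is far larger than $d$.

\begin{theorem}\label{thm:growing}
Let $k=\lfloor\log_2\nu\rfloor$.
\begin{itemize}
\item[$(i)$] If $d\to\infty$, $\nu\to\infty$, and $\log\nu=d^{o(1)}$, then both $g(\nu,d)$ and $f(\nu,d)$ are $d^{(1+o(1))\log_2\nu}$.
\item[$(ii)$] For all $2\le\nu\le2^d$, both $\log g(\nu,d)$ and $\log f(\nu,d)$ are $\Theta(k\log(2d/k))$, with absolute implied constants.
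\end{itemize}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
\textit{packing number} & \textit{needed for unit cubes} & \textit{sufficient for boxes (Prop.~\ref{prop:upper})}\\ \hline
$\nu=2,3$ & $d^{1-o(1)}$ \ (Thm.~\ref{thm:small}) & $O(d)$\\ \hline
$\nu=5,6,7$ & $d^{2-o(1)}$ \ (Thm.~\ref{thm:small}) & $O(d^2)$\\ \hline
$\nu$ fixed & $d^{\log_2\nu-2}$ \ (Thm.~\ref{thm:fixed}) & $O(d^{\lfloor\log_2\nu\rfloor})$\\ \hline
$\nu\to\infty$, $\log\nu=d^{o(1)}$ & $d^{(1-o(1))\log_2\nu}$ \ (Thm.~\ref{thm:growing}) & $d^{(1+o(1))\log_2\nu}$
\end{tabular}
\caption{The worst-case hitting number in $\R^d$ as $d\to\infty$.}
\label{tab:bounds}
\end{table}

Table~\ref{tab:bounds} summarises the bounds. All our lower bounds hold for $|\Fscr|/\Delta(\Fscr)$, and hence for the fractional hitting number. Our cubes intersect in the same way as subcubes of the discrete cube $\{-1,1\}^d$. The constructions therefore also apply to the Ramsey problem for subcubes of Johnson and Markstr\"om \cite{JM}.

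The proofs share one scheme. Each cube is obtained by shifting a central cube along a few coordinate axes. The directions of the shifts are random, and this alone keeps $\Delta$ below $d$. The work lies in choosing the axes so that the family is large while its packings are small.

Section~\ref{sec:framework} recalls the upper bound and sets up this scheme. Section~\ref{sec:packings} develops three ways of keeping packings small, suited to $\nu=2$, to fixed $\nu$, and to large $\nu$. Section~\ref{sec:proofs} proves the three theorems, and Section~\ref{sec:end} describes what is left open.

\section{Framework and first bounds}\label{sec:framework}

Section~\ref{sub:halving} proves the known upper bound for completeness. Section~\ref{sub:words} translates the construction of cubes into a problem on words, and Section~\ref{sub:signs} shows how to make such cubes hard to hit.

\subsection{Halving the packing number}\label{sub:halving}

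\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Put $F(k,d)=f(2^{k+1}-1,d)$, so that $F(0,d)=1$ and, for the one-point space, $F(k,0)=1$. By Pascal's rule, it is enough to show that for $k,d\ge1$,
\[
F(k,d)\le F(k,d-1)+2F(k-1,d).
\]
We may assume that $2^k\le\nu(\Fscr)<2^{k+1}$. Let $t$ be least such that the half-space $x_1\le t$ contains a packing of size $2^k$. The boxes contained in $x_1<t$ have packing number less than $2^k$ by the choice of $t$. So do those contained in $x_1>t$, since $\nu(\Fscr)<2^{k+1}$. All other boxes meet the hyperplane $x_1=t$, and two of them intersect if and only if their sections by this hyperplane do. Hitting the three subfamilies separately gives the inequality.
\end{proof}

\subsection{From words to unit cubes}\label{sub:words}

We use a standard encoding of boxes by words (compare \cite{Alon,JM}). A \emph{word} of length $d$ is a vector $w\in\{-1,0,1\}^d$. Its \emph{support} $\supp w$ is the set of coordinates where it is non-zero, and $|w|:=|\supp w|$. Two words $w,w'$ \emph{clash} at $j$ if $w_jw'_j=-1$, and they are \emph{compatible} if they clash nowhere. A vector $z\in\{-1,1\}^d$ \emph{fits} $w$ if $z_j=w_j$ for all $j\in\supp w$. No vector fits two clashing words.

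Families of words are indexed and may contain repetitions. A \emph{packing} of words is a family of pairwise clashing words; its members are necessarily distinct. For a family $\Wscr$ of words, let $\nu(\Wscr)$ be the largest size of a packing in it, and let $\Delta(\Wscr)$ be the largest number of its members fitted by one vector.

\begin{lemma}\label{lem:words}
If $\Wscr$ is a non-empty family of words of length at most $d$, all of the same length, and $\nu(\Wscr)\le\nu$, then $g(\nu,d)\ge|\Wscr|/\Delta(\Wscr)$.
\end{lemma}

\begin{proof}
Pad the words with zeros to length $d$, and assign to $w$ the unit cube with centre $\frac23w$. Its $j$-th interval is $[-\frac76,-\frac16]$, $[-\frac12,\frac12]$, or $[\frac16,\frac76]$, according as $w_j$ is $-1$, $0$, or $1$. Hence two cubes are disjoint exactly when their words clash. Given $x\in\R^d$, let $z_j=1$ if $x_j\ge0$, and $z_j=-1$ otherwise. If the cube of $w$ contains $x$, then $z$ fits $w$. So a point hits at most $\Delta(\Wscr)$ of the cubes.
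\end{proof}

The \emph{product} $\Wscr\times\Wscr'$ consists of all concatenations $(w,w')$ with $w\in\Wscr$ and $w'\in\Wscr'$. A vector fits a concatenation if and only if it fits both parts, so
\begin{equation}\label{eq:product}
\frac{|\Wscr\times\Wscr'|}{\Delta(\Wscr\times\Wscr')}=\frac{|\Wscr|}{\Delta(\Wscr)}\cdot\frac{|\Wscr'|}{\Delta(\Wscr')} .
\end{equation}

\subsection{Random signs}\label{sub:signs}

The next lemma makes no assumption on how the supports overlap.

\begin{lemma}\label{lem:signs}
Let $d\ge6$ and $n\le2^r$, and let $S_1,\dots,S_n$ be $r$-element sets of coordinates of $\R^d$. Let $\Wscr$ consist of $n$ words with these supports, whose non-zero entries are independent uniform signs. Then $\Delta(\Wscr)<d$ with probability greater than $3/4$.
\end{lemma}

\begin{proof}
A fixed vector fits the words independently, each with probability $2^{-r}$. It fits at least $d$ of them with probability at most $\binom nd2^{-rd}\le1/d!$. There are $2^d$ vectors, and $2^d/d!<1/4$.
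\end{proof}

Consequently, a hitting number of about $d^k$ requires us to find about $d^{k+1}$ supports of logarithmic size that do not give rise to large packings.

\section{Keeping packings small}\label{sec:packings}

Section~\ref{sub:triangles} gives explicit supports on which three words can never clash pairwise. Section~\ref{sub:peeling} shows that the supports in any packing overlap heavily, which is unlikely for random supports. Section~\ref{sub:containers} replaces this overlap count by a tool that still works when packings are much larger than the dimension.

\subsection{Supports without triangles}\label{sub:triangles}

The following set system comes from Behrend's sphere argument \cite{Behrend}, in the manner of Ruzsa and Szemer\'edi \cite{RS} and of Erd\H{o}s, Frankl, and R\"odl \cite{EFR}. We include the proof because we need $r$ to grow. Splitting the cliques of such a system into two random sides is also a known device in graph theory; see \cite{Conlon,MV}.

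\begin{lemma}\label{lem:behrend}
For all positive integers $r\ge2$, $m$, and $q$, there is a system of $n$ sets of size $r$ on a ground set of size $r(rq)^m$, with $q^{2m-2}/m\le n\le q^{2m}$, such that
\begin{itemize}
\item[$(a)$] two distinct sets share at most one element;
\item[$(b)$] any three pairwise intersecting sets have a common element.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A=\{0,\dots,q-1\}^m$. The squared Euclidean norm takes at most $mq^2$ values on $A$, so it is constant on some $B\subseteq A$ with $|B|\ge q^{m-2}/m$. For $a\in A$ and $b\in B$, put
\[
S(a,b)=\{(i,a+ib):0\le i<r\}\subseteq\{0,\dots,r-1\}\times\{0,\dots,rq-1\}^m .
\]
Two elements of $S(a,b)$ determine $a$ and $b$. This gives $(a)$, and also shows that there are $|A||B|$ distinct sets.

For $(b)$, take three distinct sets $S(a_1,b_1)$, $S(a_2,b_2)$, $S(a_3,b_3)$ with
\[
a_1+ib_1=a_2+ib_2,\qquad a_2+jb_2=a_3+jb_3,\qquad a_3+lb_3=a_1+lb_1 .
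\]
If two of $i,j,l$ are equal, the corresponding element lies in all three sets. Otherwise, adding the equations gives
\[
(i-l)b_1+(j-i)b_2+(l-j)b_3=0,
\]
where the coefficients are non-zero and sum to zero. One of $b_1,b_2,b_3$ is then a convex combination of the other two with positive weights. As they have the same norm, $b_1=b_2=b_3$. It follows that $a_1=a_2=a_3$, a contradiction.
\end{proof}

\subsection{Peeling a packing}\label{sub:peeling}

We apply Hansel's volume argument \cite{Hansel} repeatedly, removing one word at a time.

\begin{lemma}\label{lem:peeling}
Every packing of $N$ words has an ordering $w^1,\dots,w^N$ such that, for $2\le i\le N$,
\begin{equation}\label{eq:overlap}
\Bigl|\supp w^i\cap\bigcup_{h<i}\supp w^h\Bigr|\ge\lceil\log_2i\rceil .
\end{equation}
\end{lemma}

\begin{proof}
In each word, replace by $0$ the entries at which all the other words vanish. The resulting words still clash pairwise. If their supports have sizes $t_1,\dots,t_N$, then a uniform vector of $\{-1,1\}^d$ fits them with probabilities $2^{-t_1},\dots,2^{-t_N}$. These events are disjoint, so some $t_h$ is at least $\lceil\log_2N\rceil$. Put the corresponding original word last, and order the other original words by induction.
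\end{proof}

\subsection{Containers for packings}\label{sub:containers}

Let $r,s$ be positive integers with $rs\le d$, and fix $r$ disjoint \emph{blocks} of $s$ coordinates each. Let $\Omega(r,s)$ be the set of words with exactly one non-zero entry in each block and none elsewhere, and let $\mu$ be the uniform probability measure on it. In this subsection, we put
\[
R=\frac{s}{2r},\qquad\eta=2R^{-t},\qquad\delta=2^{-t-3},
\]
where $t$ is an integer, and we assume that
\begin{equation}\label{eq:assume}
1\le t\le r\qquad\text{and}\qquad4\le R^t\le2^r .
\end{equation}

We first show that a set of words of measure at least $\eta$ has many compatible pairs. The decomposition in the proof is a spread approximation in the sense of Kupavskii and Zakharov \cite{KZ}.

\begin{lemma}\label{lem:pairs}
If $S\subseteq\Omega(r,s)$ and $\mu(S)\ge\eta$, then two independent uniform words from $S$ are compatible with probability at least $\delta$.
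\end{lemma}

\begin{proof}
Put $\rho=1/(4r)$. For $S'\subseteq S$ and an arbitrary word $Q$, let $S'(Q)$ be the set of words in $S'$ that agree with $Q$ on $\supp Q$. Start with $S'=S$. While $|S'|\ge|S|/2$, choose $Q$ with $|Q|$ maximum subject to
\[
|S'(Q)|\ge\rho^{|Q|}|S'|,
\]
which is possible since $Q=0$ qualifies. Call $S'(Q)$ a \emph{class} with \emph{core} $Q$, and remove it from $S'$. In the end, the classes cover more than half of $S$. They have two properties.

First, every core has $|Q|\le t$. Indeed, $(2s)^{-|Q|}\ge\mu(S'(Q))\ge\rho^{|Q|}R^{-t}$, and $2s\rho=R>1$. Second, by the maximality of $Q$, for each $j\notin\supp Q$ and each sign $\sigma$, less than a $\rho$-fraction of the class has entry $\sigma$ at $j$.

Let $X,Y$ be independent and uniform in the union of the classes, and let $Q_X,Q_Y$ be their cores. Pad each core, in a fixed way, to a word with exactly $t$ non-zero entries. For $z\in\{-1,1\}^d$, let $h(z)$ be the probability that $z$ fits the padded core of $X$. For uniform $z$ we have $\E h(z)=2^{-t}$. Two given padded cores are both fitted by $z$ with probability at most $2^{-t}$, and with probability $0$ if the cores clash. Therefore
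\[
2^{-2t}\le\E\bigl[h(z)^2\bigr]\le2^{-t}\Pr(Q_X\text{ and }Q_Y\text{ are compatible}),
\]
so the cores are compatible with probability at least $2^{-t}$.

Now condition on a pair of classes with compatible cores. A clash of $X$ and $Y$ must occur outside $\supp Q_X$ or outside $\supp Q_Y$. For fixed $Y$, which has $r$ non-zero entries, the first possibility has probability at most $r\rho=1/4$. By symmetry, so has the second. Thus $X$ and $Y$ are compatible with conditional probability at least $1/2$. Altogether, the probability in the statement is at least $\frac14\cdot2^{-t}\cdot\frac12=\delta$.
\end{proof}

The algorithm of Kleitman and Winston \cite{KW} now shows that a few words of a packing confine all the others to a small set.

\begin{lemma}\label{lem:containers}
One can assign to each $T\subseteq\Omega(r,s)$ a set $K(T)\subseteq\Omega(r,s)$ with $\mu(K(T))<\eta$ so that the following holds. Every packing $I\subseteq\Omega(r,s)$ has a subset $T$ with $|T|\le r/\delta$ and $I\subseteq T\cup K(T)$.
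\end{lemma}

\begin{proof}
For each $S$ with $\mu(S)\ge\eta$, use Lemma~\ref{lem:pairs} to fix a word $x(S)\in S$ compatible with at least $\delta|S|$ words of $S$, itself included. Given any set $I\subseteq\Omega(r,s)$, start with $S=\Omega(r,s)$ and $T=\emptyset$, and repeat the following step while $\mu(S)\ge\eta$, with $x=x(S)$:
\begin{itemize}
\item if $x\in I$, add $x$ to $T$ and delete from $S$ all words compatible with $x$;
\item if $x\notin I$, delete only $x$ from $S$.
\end{itemize}
Let $K(I)$ be the final set $S$, so $\mu(K(I))<\eta$. Running the procedure on the final set $T$ in place of $I$ produces the same steps, so $K(I)=K(T)$. If $I$ is a packing, a word of $I$ leaves $S$ only when it enters $T$. Hence $I\subseteq T\cup K(T)$.

Each addition to $T$ multiplies $\mu(S)$ by at most $1-\delta$. If $T\neq\emptyset$, then looking just before the last addition gives $e^{-\delta(|T|-1)}\ge\eta\ge2^{1-r}$. Thus $|T|\le1+(r-1)/\delta\le r/\delta$.
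\end{proof}

\section{Deducing the lower bounds for cubes}\label{sec:proofs}

We now combine each of the three tools of Section~\ref{sec:packings} with random signs.

\subsection{Small packing numbers}

\subsubsection*{Proof of Theorem~\ref{thm:small}.}
Since $g$ is non-decreasing in $\nu$, it suffices to treat $\nu=2$ and $\nu=5$. Let $d$ be large, and put
\[
r=\lceil2\log_2d\rceil,\qquad m=\left\lceil\sqrt{\frac{\log d}{\log\log d}}\,\right\rceil,\qquad q=\left\lfloor\frac{(d/r)^{1/m}}{r}\right\rfloor .
\]
Then $q\ge1$ and $r(rq)^m\le d$, so the $n$ sets of Lemma~\ref{lem:behrend} can be taken to be sets of coordinates of $\R^d$. As $n\le q^{2m}\le d^2\le2^r$, Lemma~\ref{lem:signs} provides a family $\Wscr$ with one word on each of these supports and $\Delta(\Wscr)<d$.

Suppose that three of its words clash pairwise. By $(b)$ their supports have a common coordinate, and by $(a)$ no two of them share another one. The three entries at this coordinate would have to be pairwise opposite signs, which is impossible. So $\nu(\Wscr)\le2$. Moreover, $q^m\ge(d/r)(2r)^{-m}$ and $q^2\le d^{2/m}$, whence
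\[
\frac{|\Wscr|}{\Delta(\Wscr)}\ge\frac{q^{2m-2}}{md}\ge\frac{d}{mr^2(2r)^{2m}d^{2/m}}=d\,e^{-O(\sqrt{\log d\,\log\log d})}.
\]
Lemma~\ref{lem:words} completes the case $\nu=2$.

For $\nu=5$, construct $\Wscr$ as above in dimension $\lfloor d/2\rfloor$ and take $\Wscr\times\Wscr$. Suppose that six of its words clash pairwise, and colour each pair by a factor in which it clashes. Every $2$-colouring of the edges of $K_6$ has a monochromatic triangle, contradicting $\nu(\Wscr)\le2$. Thus $\nu(\Wscr\times\Wscr)\le5$, and \eqref{eq:product} and Lemma~\ref{lem:words} give the bound.\qed

\subsection{A fixed packing number}

We prove a bound that is explicit in $\nu$, since it is needed again for Theorem~\ref{thm:growing}.

\begin{proposition}\label{prop:deletion}
Let $\nu,d\ge2$, $k=\lfloor\log_2\nu\rfloor$, and $r=\lceil(k+1)\log_2d\rceil$. If $d\ge4\nu r^2$, then
\[
g(\nu,d)\ge\frac1{8d}\left(\frac{d}{2\nu r^2}\right)^{\beta(\nu)+1}.
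\]
\end{proposition}

\begin{proof}
Put
\[
s=\lfloor d/r\rfloor,\qquad\theta=2\nu r^2/d,\qquad\gamma=\beta(\nu)+1,\qquad n=\lfloor\theta^{-\gamma}/2\rfloor .
\]
Then $r\nu/s\le\theta\le1/2$ and $1\le\gamma\le k+1$, so $\theta^{-\gamma}/4\le n\le d^{k+1}\le2^r$. Choose $n$ words independently and uniformly from $\Omega(r,s)$. Call a sequence of $\nu+1$ distinct indices \emph{bad} if the corresponding words satisfy \eqref{eq:overlap} for $2\le i\le\nu+1$.

Fix a sequence and reveal its words in order. In each block, the next word chooses a coordinate used by an earlier word with probability at most $\nu/s$, and the blocks are independent. It does so in at least $u$ blocks with probability at most $\binom ru(\nu/s)^u\le\theta^u$. Since
\[
\sum_{i=2}^{\nu+1}\lceil\log_2i\rceil=\sum_{j=1}^{\nu}\bigl(\lfloor\log_2j\rfloor+1\bigr)=\nu\gamma ,
\]
the expected number of bad sequences is at most $n^{\nu+1}\theta^{\nu\gamma}\le2^{-\nu}n\le n/4$. With probability at least $1/2$, there are at most $n/2$ of them.

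Given the supports, the signs are independent and uniform. By Lemma~\ref{lem:signs}, some outcome therefore has both at most $n/2$ bad sequences and $\Delta<d$. Delete one member of each bad sequence. At least $n/2$ words remain, and by Lemma~\ref{lem:peeling} they contain no packing of size $\nu+1$. Lemma~\ref{lem:words} gives $g(\nu,d)\ge n/(2d)\ge\theta^{-\gamma}/(8d)$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:fixed}.}
For fixed $\nu$ we have $r=O_\nu(\log d)$, so Proposition~\ref{prop:deletion} gives the first inequality. For the second, it suffices to show that $\beta(\nu)>\log_2\nu-2$. Write $\nu=2^kx$ with $1\le x<2$. Then
\[
\sum_{j=1}^\nu\bigl(k-\lfloor\log_2j\rfloor\bigr)=\sum_{h=1}^k(2^h-1)<2^{k+1},
\]
so $\beta(\nu)>k-2/x$. The function $2-2/x-\log_2x$ vanishes at $1$ and $2$, and between them it first increases and then decreases. It is thus non-negative on $[1,2]$, which gives $k-2/x\ge\log_2\nu-2$.\qed

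\subsection{A growing packing number}

Proposition~\ref{prop:deletion} loses its strength as $\nu$ approaches $d$. Containers remove the factor $\nu$ from its denominator.

\begin{proposition}\label{prop:large}
Let $t\ge1$, $d\ge2$, and $r=\lceil t\log_2d\rceil$. If $d\ge16r^2$, then
\[
g(2^{t+5}r^2,d)\ge\frac1{8d}\left(\frac d{4r^2}\right)^t .
\]
\end{proposition}

\begin{proof}
Use the notation of Section~\ref{sub:containers} with $s=\lfloor d/r\rfloor$. Then $4\le d/(4r^2)\le R\le d$, so \eqref{eq:assume} holds. Put
\[
n=\lfloor R^t/4\rfloor,\qquad\ell=r/\delta=2^{t+3}r,\qquad M=r\ell+2 .
\]
We have $n\ge R^t/8$, $n\eta\le1/2$, and $n+1\le2^r$. Choose $w^1,\dots,w^n$ independently and uniformly from $\Omega(r,s)$.

Fix a set $J$ of at most $\ell$ indices and condition on the words indexed by $J$. The probability that at least $M$ other indices have their words in $K(\{w^j:j\in J\})$ is at most $(n\eta)^M\le2^{-M}$. There are at most $(n+1)^\ell\le2^{r\ell}$ sets $J$, so with probability at least $3/4$ this happens for none of them. In that case, Lemma~\ref{lem:containers} shows that every packing among the chosen words has size at most $\ell+M-1\le2^{t+5}r^2$. By Lemma~\ref{lem:signs}, some such outcome also has $\Delta<d$, and Lemma~\ref{lem:words} gives the lower bound $n/d$.
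\end{proof}

For still larger $\nu$ we use products of orthogonality graphs. Their packings are controlled by a rank argument, as in Haemers' bound on the Shannon capacity \cite{Haemers}.

\begin{proposition}\label{prop:plane}
For every odd prime $q$ and every $t\ge1$, we have $g(3^t,d)\ge(\sqrt q/2)^t$ whenever $d\ge tq^2$.
\end{proposition}

\begin{proof}
Of the $q^2+q+1$ points of the projective plane over $\mathbb F_q$, exactly $q+1$ satisfy $x\cdot x=0$. Use the remaining $q^2$ points as coordinates. To each of them, say $x$, assign the word with entry $1$ at $x$, entry $-1$ at every coordinate $y$ with $x\cdot y=0$, and $0$ elsewhere. Call this family $\Wscr$. Two of its words clash exactly when their points are orthogonal.

Let $M$ be the $0$--$1$ orthogonality matrix of all $q^2+q+1$ points. It is symmetric, its row sums are $q+1$, and two distinct rows have inner product $1$. So on vectors with zero sum its eigenvalues are $\pm\sqrt q$. If $u$ is the indicator vector of $a\ge1$ points whose words are pairwise compatible, then
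\[
0=u^{\mathsf T}Mu\ge\frac{(q+1)a^2}{q^2+q+1}-\sqrt q\,a ,
\]
and so $a\le\sqrt q\,(q+1)\le2q^{3/2}$. Hence $|\Wscr|/\Delta(\Wscr)\ge\sqrt q/2$.

In the product of $t$ copies of $\Wscr$, represent the word of $(x_1,\dots,x_t)$ by $x_1\otimes\dots\otimes x_t\in\mathbb F_q^{3^t}$. The vectors of a packing are pairwise orthogonal, and none is orthogonal to itself. They are therefore linearly independent, and there are at most $3^t$ of them. Now apply \eqref{eq:product} and Lemma~\ref{lem:words}.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:growing}.}
For $1\le k\le d$, Proposition~\ref{prop:upper} gives $f(\nu,d)\le(4ed/k)^k$, which is the upper bound in both parts.

In $(i)$, we have $k\to\infty$ and $k=d^{o(1)}$. Suppose first that $k\le\sqrt{\log d}$. Then $\nu r^2=d^{o(1)}$ in Proposition~\ref{prop:deletion}, and $\beta(\nu)+1>k-1$. Hence
\[
\log g(\nu,d)\ge(1-o(1))(k-1)\log d-\log(8d)=(1-o(1))k\log d .
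\]
Suppose next that $k>\sqrt{\log d}$, and put $r_0=\lceil k\log_2d\rceil$ and $t=k-5-2\lceil\log_2r_0\rceil$. As $r_0=O(k^3)$, we have $t=(1-o(1))k$. In Proposition~\ref{prop:large} we then have $r\le r_0=d^{o(1)}$ and $2^{t+5}r^2\le2^k\le\nu$, so again $\log g(\nu,d)\ge(1-o(1))k\log d$.

In $(ii)$, the trivial bound $g(\nu,d)\ge\nu\ge2^k$ suffices as long as $d/k$ is bounded by an absolute constant. So let $d/k$ be large. The case $k=1$ follows from Theorem~\ref{thm:small}. For $k\ge2$, put $t=\lfloor k/2\rfloor$, so that $t\ge k/3$ and $3^t\le\nu$. By Bertrand's postulate, there is an odd prime $q$ with $\frac12\sqrt{d/t}\le q\le\sqrt{d/t}$. Proposition~\ref{prop:plane} gives
\[
g(\nu,d)\ge\Bigl(\tfrac13(d/k)^{1/4}\Bigr)^{k/3},
\]
whose logarithm is $\Omega(k\log(2d/k))$.\qed

\section{Conclusion and open questions}\label{sec:end}

In high dimensions, repeatedly halving the packing number is an almost optimal way to hit boxes, and unit cubes are almost as hard to hit as arbitrary boxes. We have found the exact exponent of $d$ for $\nu\in\{2,3,5,6,7\}$. For $\nu=4$ and for $\nu\ge8$, we have only located it in an interval of length less than $2$.

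\begin{question}
Is $f(\nu,d)=d^{\lfloor\log_2\nu\rfloor-o(1)}$ for every fixed $\nu$? In particular, is $f(4,d)=d^{2-o(1)}$?
\end{question}

For $\nu=2$, the remaining subpolynomial factor comes from Behrend's construction. We do not know whether some such loss is unavoidable.

\begin{question}
Is $f(2,d)=o(d)$?
\end{question}

When $\log\nu$ is a positive power of $d$, Theorem~\ref{thm:growing} gives the logarithm of the hitting number only up to a constant factor.

\begin{question}
Let $k=\lfloor\log_2\nu\rfloor$. Is $\log g(\nu,d)=(1+o(1))\,k\log(d/k)$ whenever $k\to\infty$ and $k=o(d)$?
\end{question}

Finally, our constructions need many coordinates, and they do not bear on the planar questions of Caoduro and Seb\H{o} \cite{CS}, such as whether axis-parallel squares can have $\tau/\nu>3/2$.

\begin{thebibliography}{99}

\bibitem{AGRR} D.~Ajwani, R.~Gajjala, R.~Raman, and S.~Ray. Counterexamples to Wegner's conjecture for rectangles. arXiv:2606.17854, 2026.

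\bibitem{Alon} N.~Alon. Neighborly families of boxes and bipartite coverings. In \emph{The Mathematics of Paul Erd\H{o}s II}, pages 27--31. Springer, 1997.

\bibitem{Bal} A.~K. Bal. A 64-rectangle counterexample to Wegner's conjecture and LP gaps up to $5/2$. arXiv:2607.11318, 2026.

\bibitem{Behrend} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA}, 32:331--332, 1946.

\bibitem{CS} M.~Caoduro and A.~Seb\H{o}. Packing, hitting, and colouring squares. arXiv:2206.02185, 2022.

\bibitem{Conlon} D.~Conlon. A sequence of triangle-free pseudorandom graphs. \emph{Combin. Probab. Comput.}, 26:195--200, 2017.

\bibitem{EFR} P.~Erd\H{o}s, P.~Frankl, and V.~R\"odl. The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent. \emph{Graphs Combin.}, 2:113--121, 1986.

\bibitem{FK} D.~G. Fon-Der-Flaass and A.~V. Kostochka. Covering boxes by points. \emph{Discrete Math.}, 120:269--275, 1993.

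\bibitem{Haemers} W.~Haemers. On some problems of Lov\'asz concerning the Shannon capacity of a graph. \emph{IEEE Trans. Inform. Theory}, 25:231--232, 1979.

\bibitem{Hansel} G.~Hansel. Nombre minimal de contacts de fermeture n\'ecessaires pour r\'ealiser une fonction bool\'eenne sym\'etrique de $n$ variables. \emph{C. R. Acad. Sci. Paris}, 258:6037--6040, 1964.

\bibitem{JM} J.~R. Johnson and K.~Markstr\"om. Tur\'an and Ramsey properties of subcube intersection graphs. \emph{Combin. Probab. Comput.}, 22:55--70, 2013.

\bibitem{Karolyi} G.~K\'arolyi. On point covers of parallel rectangles. \emph{Period. Math. Hungar.}, 23:105--107, 1991.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.}, 41:167--172, 1982.

\bibitem{KZ} A.~Kupavskii and D.~Zakharov. Spread approximations for forbidden intersections problems. \emph{Adv. Math.}, 445, 2024.

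\bibitem{MV} S.~Mattheus and J.~Verstraete. The asymptotics of $r(4,t)$. \emph{Ann. of Math.}, 199:919--941, 2024.

\bibitem{RS} I.~Z. Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. In \emph{Combinatorics (Keszthely, 1976)}, volume II, pages 939--945. North-Holland, 1978.

\bibitem{Tomon} I.~Tomon. Lower bounds for piercing and coloring boxes. \emph{Adv. Math.}, 435, 2023.

\bibitem{Wegner} G.~Wegner. \"Uber eine kombinatorisch-geometrische Frage von Hadwiger und Debrunner. \emph{Israel J. Math.}, 3:187--198, 1965.

\end{thebibliography}

\end{document}
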